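\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sw}{s_W^2}
\newcommand{\as}{\alpha_s}

\begin{document}

\title{The Weak Mixing Angle from Neutrino Scattering\\
without Knowledge of the Strangeness Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strangeness asymmetry $s^-=s-\bar s$ makes the Paschos--Wolfenstein
determination of $\sin^2\theta_W$ uncertain at the level of $10^{-3}$ or more.
I derive a relation between neutral current events and weighted charged current
events from which $s^-$ cancels, at leading twist and to all orders in $\as$.
Isospin violation, the neutron excess and nuclear modifications of the parton
densities cancel as well, and so can the flux normalizations. The residual effect
of the charm threshold is computed at Born level and bounded. I also find that
the existing higher order results for the Paschos--Wolfenstein ratio omit a
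top--bottom term. It survives on an isoscalar target and lowers the extracted
$\sin^2\theta_W$ by about $0.0008$.
\end{abstract}

\section{Introduction: Valence Asymmetries}

If up-type and down-type quarks carried equal valence momentum in the target,
the ratio \cite{PW,LS} of neutral current (NC) and charged current (CC) cross
section differences would measure $\sw\equiv\sin^2\theta_W$ directly:
\begin{equation}
R^-=\frac{\sigma^\nu_{\rm NC}-\sigma^{\bar\nu}_{\rm NC}}
{\sigma^\nu_{\rm CC}-\sigma^{\bar\nu}_{\rm CC}}=\frac12-\sw\equiv g\ .
\end{equation}
No real target has this property. With $q^-=q-\bar q$,
\begin{equation}
U=x(u^-+c^-)\ ,\qquad D=x(d^-+s^-)\ ,
\end{equation}
and square brackets for the integral over $x$, the extracted value needs the
correction \cite{davidson}
\begin{equation}\label{eq:old}
\delta\sw\simeq-\Big(1-\frac73\sw\Big)\frac{[D-U]}{[D+U]}\ .
\end{equation}
From the CTEQ limits $-0.001<[S^-]<0.004$ on $[S^-]=\int xs^-dx$, Kretzer and
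collaborators \cite{kretzer,cteq} obtained
\begin{equation}\label{eq:range}
-0.005<\delta\sw<+0.001\ .
\end{equation}
This range is wide enough to cover the $3\sigma$ excess seen by NuTeV
\cite{nutev}.

Later work has refined both factors in Eq.~(\ref{eq:old}). The coefficient is
known to order $\as^3$ \cite{MM,MRV,DMVV}. An NLO dimuon analysis gave
$[S^-]=0.0020\pm0.0014$ \cite{mason}. The reassessment in Ref.~\cite{bentz}
assigns errors on $\sw$ of $0.0018$ for strangeness, $0.0011$ for isospin
violation and $0.0006$ for the isovector nuclear effect. The asymmetry is still
unsettled: a recent study of $W$ plus charm production favours a parton set with
$s^-=0$ over sets with $s^-\ne0$ \cite{AHP}. Nuclear uncertainties are still
regarded as limiting the method \cite{EK}.

All of these analyses keep the observable fixed and estimate $D-U$. Here I change
the observable so that no estimate is needed. The closest earlier work is
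Kulagin's study \cite{kulagin} of NC--CC relations for a general target in terms
of parton densities. The device of eliminating parton densities between structure
functions is familiar from physical evolution kernels \cite{physical}. I make no
new fit of $[S^-]$. What is improved is its effect on $\sw$,
Eq.~(\ref{eq:range}).

\section{Neutral from Charged Currents to All Orders}\label{sec:massless}

I work at lowest order in the electroweak couplings, neglect lepton masses and take
$Q^2\ll M_W^2$. Let $E$ be the beam energy, $E_h=yE$ the energy transfer,
$Q^2=2ME_hx$ and $Y_\pm=1\pm(1-y)^2$. For neutrinos ($+$) and antineutrinos
($-$),
\begin{equation}\label{eq:xsec}
\frac{d\sigma^\pm}{dx\,dE_h}=\frac{G_F^2M}{2\pi}
\left(Y_+F_2^\pm-y^2F_L^\pm\pm Y_-\,xF_3^\pm\right) ,
\end{equation}
where $F_L=(1+2M^2x^2/Q^2)F_2-2xF_1$. In NC scattering both beams see the same
structure functions. The differences $\sigma^+-\sigma^-$ therefore involve only
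$Z=xF_3^{\rm NC}$ and the CC combinations
\begin{equation}
P=\tfrac12(xF_3^++xF_3^-)\ ,\quad T=\tfrac12(F_2^+-F_2^-)\ ,\quad
T_L=\tfrac12(F_L^+-F_L^-)\ .
\end{equation}
All four are odd under charge conjugation of the target. At leading twist they
are convolutions
\[
(C\otimes f)(x)=\int_0^1dz\,C(z)\,f(x/z)
\]
of the densities $xq^-$, with no gluon term.

Consider first two massless quark doublets with unitary mixing. Write the currents
as $\bar\psi\gamma^\mu(v-a\gamma_5)\psi$, and let the flavour matrix $\tau$ be $+1$
on $u,c$ and $-1$ on $d,s$. The neutral current has
\begin{equation}\label{eq:va}
v=g\,\tau-\frac{\sw}{3}\ ,\qquad a=\frac\tau2\ ,\qquad
2va=g-\frac{\sw}{3}\,\tau\ .
\end{equation}
The charged currents have $v=a=X$ or $X^\dagger$, where $X$ has no diagonal
elements and
\begin{equation}
X^\dagger X+XX^\dagger=1\ ,\qquad X^\dagger X-XX^\dagger=-\tau\ .
\end{equation}
QCD vertices are flavour blind, so every forward scattering graph is a flavour
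factor times a flavour independent integral. The two current vertices can be
placed in three ways.
\begin{itemize}
\item[(a)] Both lie on the incoming quark line. The flavour factor is $1$ for $P$
and $-\tau$ for $T$ and $T_L$. The graphs for $Z$ are those for $P$, with $1$
replaced by $2va$.
\item[(b)] Both lie on one closed loop. The same matrices appear under a trace.
Since ${\rm tr}\,\tau=0$, there is no contribution to $T$ or $T_L$, and the
contribution to $Z$ is $g$ times that to $P$.
\item[(c)] They lie on different fermion lines. This gives zero for charged
currents. For $Z$, since ${\rm tr}\,a=0$, only $a\,{\rm tr}\,v=-\frac23\sw\tau$
remains. By Furry's theorem and colour conservation the loop must couple to at
least three gluons, so this class starts at order $\as^3$.
\end{itemize}
Collinear subtractions respect the flavour symmetry and preserve these
structures. Hence, to all orders,
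\begin{align}
P&=C_P\otimes(D+U)\ ,\qquad T=C_2\otimes(D-U)\ ,\qquad
T_L=C_L\otimes(D-U)\ ,\nonumber\\
Z&=g\,C_P\otimes(D+U)+\frac{\sw}{3}\,C_3\otimes(D-U)\ .\label{eq:struct}
\end{align}
Here $C_P$ sums classes (a) and (b), $C_3$ sums classes (a) and (c), and none of
the $C$'s depends on $\sw$.

Because $C_2=\delta(1-z)+{\cal O}(\as)$, it has a unique inverse as a power series
in $\as$. Define $K=C_3\otimes C_2^{-1}$ and $K_L=C_L\otimes C_2^{-1}$.
Eliminating the parton densities from Eq.~(\ref{eq:struct}) gives
$Z=gP+\frac13\sw K\otimes T$ and $T_L=K_L\otimes T$. For any constant $\kappa$,
therefore,
\begin{equation}\label{eq:main}
\boxed{\;Z=G\,(P+\kappa T_L)+\left(HK-\kappa\,GK_L\right)\otimes T\;}
\end{equation}
with $G=g$ and $H=\sw/3$. The freedom in $\kappa$ will be used to suppress either
the charm mass effect or the statistical error.

The kernels relate observables, so they do not depend on the factorization
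scheme. Expand $C_i=\sum_na_s^nc_i^{(n)}$ in $a_s=\as(Q^2)/4\pi$. Then
\begin{align}
K&=\delta(1-z)-2C_F(1+z)\,a_s
+\Big(c_3^{(2)}-c_2^{(2)}-c_2^{(1)}\otimes\big(c_3^{(1)}-c_2^{(1)}\big)\Big)a_s^2
+\dots\ ,\nonumber\\
K_L&=4C_Fz\,a_s+\Big(c_L^{(2)}-c_2^{(1)}\otimes c_L^{(1)}\Big)a_s^2+\dots\ .
\end{align}
The $c_3^{(n)}$ are the $\nu+\bar\nu$ coefficient functions, and the
$c_{2,L}^{(n)}$ the $\nu-\bar\nu$ ones, collected in Ref.~\cite{DMVV}. For four
flavours the second moments of $(c_2,c_3,c_L)$ are
$(\frac49,-\frac{16}9,\frac{16}9)$ at first order and $(-3.19,-47.36,38.85)$ at
second order. The second moments of the kernels are thus\footnote{As a check, the
correction to $R^-$ contains the combination
$2(1-K_{L,2}/4)/K_2=2+\frac89\as/\pi+4.70\,(\as/\pi)^2$. Ref.~\cite{MRV} has
$\frac89$ and $4.72$. The small difference is accounted for by the use of the
$\nu-\bar\nu$ function $c_3^{(2)}$ there.}
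\begin{equation}
K_2=1-\frac59\frac{\as}{\pi}-2.70\Big(\frac{\as}{\pi}\Big)^2\ ,\qquad
K_{L,2}=\frac49\frac{\as}{\pi}+2.38\Big(\frac{\as}{\pi}\Big)^2\ .
\end{equation}

Two features of Eq.~(\ref{eq:main}) matter for what follows.
\begin{itemize}
\item[(i)] Nothing was assumed about the densities. Any $s^-$ or $c^-$, including
the asymmetry generated at three loops \cite{catani}, is allowed. So is any
isospin violation or nuclear modification.
\item[(ii)] The kernels act only on the small function $T$. Truncating them gives
an error proportional to the asymmetry itself.
\end{itemize}

\section{The Third Generation}\label{sec:tb}

The argument above used ${\rm tr}\,a=0$ for mass-degenerate doublets. The top and
bottom quarks are far from degenerate, and their axial current does not decouple
\cite{CWZ}. I use the NLO result of Bass, Crewther, Steffens and Thomas
(Ref.~\cite{BCST}, Eqs.~(7), (28), (40) and (53)). Below the bottom threshold,
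\begin{equation}
\bar t\gamma^\mu\gamma_5t-\bar b\gamma^\mu\gamma_5b\ \to\
\eta(\mu)\sum_{q=u,d,s,c}\bar q\gamma^\mu\gamma_5q\ ,
\end{equation}
\begin{equation}\label{eq:eta}
\eta=\frac{6}{23\pi}(\alpha_b-\alpha_t)
\left(1+\frac{125663}{82800}\frac{\alpha_b}{\pi}
+\frac{6167}{3312}\frac{\alpha_t}{\pi}
-\frac{24}{25}\frac{\as(\mu)}{\pi}\right) ,
\end{equation}
where $\alpha_{b,t}$ are the couplings at the quark masses. For $\alpha_b=0.225$,
$\alpha_t=0.108$ and $\as(\mu)=0.22$ one finds $\eta=0.0107$. The leading
logarithm alone gives $0.0097$.

This induced current is well known in elastic neutrino scattering and atomic parity
violation. It also affects the unpolarized deep inelastic $F_3$. With
$a=(\tau+\eta)/2$, Eq.~(\ref{eq:va}) becomes $2va=G-H\tau$, where now
\begin{equation}\label{eq:GH}
G=\frac12-\sw\Big(1+\frac\eta3\Big)\ ,\qquad
H=\frac{\sw}{3}-\eta\Big(\frac12-\sw\Big)\ .
\end{equation}
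Classes (a) and (b) go through unchanged. The new graphs of class (c) need two
gluons, so for $\mu=Q$ they are of order $\eta\,\as^2$. Up to such terms,
Eq.~(\ref{eq:main}) holds with the couplings (\ref{eq:GH}).

The same reasoning applies to the ordinary ratio. On a target with $D=U$ it gives
\begin{equation}\label{eq:Rtb}
R^-=\frac12-\sw-\frac{\eta}{3}\,\sw\ .
\end{equation}
The usual statement \cite{MM,MRV} that perturbative QCD corrects only the asymmetry
terms of $R^-$ thus holds in four-flavour QCD, but not in the standard model. I
have not found the last term of Eq.~(\ref{eq:Rtb}) in the literature on $R^-$.

\section{Charm Production at Finite Mass}\label{sec:charm}

Now let charm have a mass $m$, with three light flavours in the target and no
intrinsic charm asymmetry. Strong interactions conserve net charm. Each CC
structure function therefore splits into a part $F^c$ with net charm in the final
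state and a remainder $F^u$. The flavour analysis of Section~\ref{sec:massless}
shows that only three densities occur:
\begin{equation}
u^-\ ,\qquad d'=|V_{ud}|^2d^-+|V_{us}|^2s^-\ ,\qquad
s'=|V_{cd}|^2d^-+|V_{cs}|^2s^-\ .
\end{equation}
Two-generation unitarity gives $d'+s'=d^-+s^-$.

Put $\lambda=Q^2/(Q^2+m^2)$. The partonic threshold restricts charm production to
$x\le\lambda\xi$, where $\xi$ is the parton momentum fraction. At fixed $Q^2$ one
therefore has an ordinary convolution,
\begin{equation}\label{eq:matrix}
\begin{pmatrix}P^u(x)\\T^u(x)\\T^c(\lambda x)\end{pmatrix}
={\cal M}\otimes\begin{pmatrix}xu^-\\xd'\\xs'\end{pmatrix} ,\qquad
{\cal M}=\begin{pmatrix}1&1&0\\-1&1&0\\0&0&1\end{pmatrix}\delta(1-z)
+{\cal O}(\as)\ .
\end{equation}
The Born matrix is invertible, so ${\cal M}$ is invertible order by order. Its
entries are the massive CC coefficient functions \cite{massive}.

Let $\Delta$ be the left side of Eq.~(\ref{eq:main}) minus its right side. It is a
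convolution of the same three densities. Its coefficients vanish for
$m^2/Q^2\to0$, because the massive results then match onto the four-flavour ones
\cite{collins}. Applying ${\cal M}^{-1}$ expresses $\Delta$ through the three
measurable functions in Eq.~(\ref{eq:matrix}). A relation free of parton densities
thus exists at every order with the full mass dependence. Charm tagging, and with
it the muonic branching fraction, enters only in the power suppressed term
$\Delta$.

It is useful to know what happens if $\Delta$ is simply dropped. I compute this at
Born level, the accuracy at which the dimuon data were treated in
Ref.~\cite{kretzer}. At fixed $E_h$, slow rescaling is a translation:
\begin{equation}
\xi=x+\epsilon\ ,\qquad \epsilon=\frac{m^2}{2ME_h}\ .
\end{equation}
The Born structure functions are
\begin{align}
&P^u=x(d'+u^-)\ ,\qquad T^u=x(d'-u^-)\ ,\qquad T_L^u=0\ ,\nonumber\\
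&P^c=(\xi-\epsilon)s'(\xi)\ ,\qquad T^c=\xi s'(\xi)\ ,\qquad
T_L^c=\epsilon\,s'(\xi)\ ,\\
&Z=(G-H)\,xu^-+(G+H)\,x(d'+s')\ .\nonumber
\end{align}
The $u^-$ and $d'$ terms cancel in $\Delta$. Integrating over $x$ at fixed $E_h$,
with $dx=d\xi$, leaves
\begin{equation}\label{eq:rem}
[\Delta]=(G+H)\int_0^\epsilon\xi\,s'(\xi)\,d\xi
+(1-\kappa)\,G\,\epsilon\int_\epsilon^1s'(\xi)\,d\xi\ .
\end{equation}
For $\kappa=1$ the charm mass cancels everywhere above threshold. Only the momentum
asymmetry at $\xi<\epsilon$ remains. For other $\kappa$, the second term is
proportional to the tagged rate weighted with $m^2/(Q^2+m^2)$.

\section{Event Weights}\label{sec:weights}

An experiment cannot measure $Z(x,Q^2)$, because the energy of the incoming neutrino
is unknown in an NC event. Eq.~(\ref{eq:main}) can nevertheless be written in terms
of event counts.

Let the two beams have a common, known, broad spectrum $\phi(E)$ and luminosities
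$L_\pm$, which absorb the prefactor in Eq.~(\ref{eq:xsec}). Count NC events with
any weight $\rho$ that depends on the hadronic final state through its energy and,
if available, its transverse momentum. The $F_2$ and $F_L$ terms cancel between the
beams, so the expected counts obey
\begin{equation}\label{eq:NC}
\frac{N^+}{L_+}-\frac{N^-}{L_-}=2\int dx\,dE_h\ \omega\,Z\ ,\qquad
\omega(E_h,Q^2)=\int dE\,\phi\,\rho\,Y_-\ .
\end{equation}

In CC events $E$, $E_h$ and $x$ are all measured. At fixed $x$ and $E_h$ the rate
is a quadratic polynomial in $1/E$, as is also exploited in the low-$\nu$ flux
method \cite{lownu}. Define
\begin{equation}
(f_2,f_L,f_3)=(Y_+,-y^2,\pm Y_-)\ ,\quad
\Gamma_{ij}=\int dE\,\phi\,f_if_j\ ,\quad
\pi_i=\sum_j(\Gamma^{-1})_{ij}f_j\ .
\end{equation}
The $f_i$ are linearly independent on any interval of accessible energies, so
$\Gamma$ is invertible. Since $\int dE\,\phi\,\pi_if_j=\delta_{ij}$, the weights
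$\pi_2$, $\pi_L$ and $\pi_3$ project out $F_2$, $F_L$ and $xF_3$ exactly. This step
does not assume scaling.

Insert Eq.~(\ref{eq:main}) into Eq.~(\ref{eq:NC}). The measure
$dx\,dE_h=dQ^2dE_h/(2ME_h)$ is invariant under $E_h\to E_h/z$ at fixed $Q^2$. The
convolution can therefore be moved from $T$ onto the weight:
\begin{equation}
\tilde\omega(E_h,Q^2)=\int_0^1dz\,\big(HK-\kappa GK_L\big)(z)\ \omega(E_h/z,Q^2)\ .
\end{equation}
CC events below the NC energy window thereby receive a weight of order $\as$. Now
form
\begin{equation}\label{eq:w}
A^\pm=N^\pm-\sum_{\text{CC events}}w^\pm\ ,\qquad
w^\pm=G\,\omega\,(\pm\pi_3+\kappa\,\pi_L)+\tilde\omega\,\pi_2\ .
\end{equation}
For the expectation values, Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:est}
A^+/L_+=A^-/L_-\ .
\end{equation}
This is a linear equation for $\sw$ that contains no parton densities.

The ratio $L_+/L_-$ must not be fixed by equating the CC rates at $y\to0$, since
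that would assume $[T]=0$. It can be eliminated instead. Two NC weights $\rho_1$ and
$\rho_2$, for example two bins of hadronic energy, give
\begin{equation}\label{eq:det}
\boxed{\;A_1^+A_2^--A_2^+A_1^-=0\;}
\end{equation}
To see that this determines $\sw$, take the scaling limit with $\eta=0$ and weights
$\rho_k(E_h)$, and set ${\cal Y}_{\pm k}=\int dE_h\,dE\,\phi\,\rho_kY_\pm$. Then
\[
A_k^\pm/L_\pm={\cal Y}_{+k}[F_2^{\rm NC}]+{\cal Y}_{-k}\,c_\pm\ ,\qquad
c_\pm=\pm[Z]\mp G[xF_3^\pm]-H[F_2^\pm]\ .
\]
For a trial value $\hat s_W^2$ in the weights, the left side of Eq.~(\ref{eq:det})
equals
\begin{equation}
2L_+L_-[F_2^{\rm NC}]\,
({\cal Y}_{+1}{\cal Y}_{-2}-{\cal Y}_{+2}{\cal Y}_{-1})\,
\big([P]-\tfrac13[T]\big)\,(\sw-\hat s_W^2)\ .
\end{equation}
It has a simple zero at the true value whenever the two bins have different
${\cal Y}_-/{\cal Y}_+$.

If the two spectra differ in shape, one chooses $\rho^\pm(E_h)$ so that
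$\rho^\pm\int dE\,\phi^\pm Y_+$ agree. A term in $F_L^{\rm NC}$ then remains. A third
exposure with a linearly independent spectrum removes it, since there are only two
functions, $F_2^{\rm NC}$ and $F_L^{\rm NC}$, to cancel.

The statistical cost can be seen in a solvable example. Take Born level, $\eta=0$,
$\sw=0.223$, a nearly isoscalar target and known, equal luminosities. Let
$\phi\propto E^{-2}$, so that the flux is uniform in $t=1-y$ at fixed $E_h$. Both
beams then have the same CC weight. For $\kappa=1$ it is
\begin{equation}
w=\tfrac13(G+H)(3-24t+30t^2)-20\,G\,(1-6t+6t^2)\ .
\end{equation}
For $\kappa=\kappa_*\equiv-\frac34+H/(8G)=-0.72$ it is
\begin{equation}
w=G\,(2-5t^2)+\tfrac12H\,(5t^2-1)\ .
\end{equation}
In each case $\int_0^1dt\,w\,(Y_+,-y^2,Y_-)=\frac23(H,\kappa G,G)$, as required.

The ordinary ratio $R^-$ corresponds to $w=G$. The summed CC events are distributed
as $1+t^2$, and there are $\frac12-\sw+\frac{10}9s_W^4=0.332$ NC events per CC
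event. The Poisson variance is therefore proportional to $0.332+\langle w^2\rangle$,
with
\[
\langle w^2\rangle=0.077\quad(R^-)\ ,\qquad 0.141\quad(\kappa=\kappa_*)\ ,\qquad
4.95\quad(\kappa=1)\ .
\]
Relative to $R^-$, the statistical error grows by 8\% for $\kappa_*$ and by a factor
3.6 for $\kappa=1$. Eliminating $L_+/L_-$ has a further cost, which depends on the
spectrum. It requires a spectrum that is not a pure power.

\section{Consequences for the NuTeV Anomaly}

With $\Delta$ included as in Section~\ref{sec:charm}, the strangeness shift in
Eq.~(\ref{eq:est}) or (\ref{eq:det}) is zero at leading twist, for any $s^-(x)$. This
replaces Eq.~(\ref{eq:range}) and the three hadronic errors of Ref.~\cite{bentz}
quoted in the introduction.

If $\Delta$ is dropped from Eq.~(\ref{eq:est}), the shift is
$\delta\sw\simeq[\Delta]/[P]$, averaged over $E_h$ with the weight $\omega$. The part
proportional to $|V_{cd}|^2d^-$ is a Cabibbo suppressed correction that can be
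computed from the valence density. For the strange part, define
\[
h=\sup|\xi s^-(\xi)|\quad\text{for }\xi\text{ below the largest }\epsilon\ ,\qquad
n=\sup_\epsilon\Big|\int_\epsilon^1s^-d\xi\Big|\ .
\]
Eq.~(\ref{eq:rem}) then gives, at Born level,
\begin{equation}\label{eq:bound}
|\delta\sw|\le\frac{\langle\epsilon\rangle}{[P]}
\Big((G+H)\,h+|1-\kappa|\,G\,n\Big)\ .
\end{equation}
Take $m=1.4$~GeV, $[P]=0.35$ and a flat $\omega$ over the NuTeV window
$20<E_h<180$~GeV. Then $\langle\epsilon\rangle=0.0143$ and
\begin{equation}
|\delta\sw|\le0.015\,h+0.012\,|1-\kappa|\,n\ .
\end{equation}
The bound falls as $1/E_h$. For $\kappa=1$ it does not involve $s^-$ above
$\xi=0.053$ at all.

As an illustration, and not a fit, consider
$\xi s^-=1.08\,\xi^{1/2}(1-\xi)^7(\xi-\frac1{17})$. This obeys the strangeness
number sum rule and has $[S^-]=0.004$, the upper CTEQ limit. Replacing $(1-\xi)^7$ by
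one below the node gives $h\le0.006$ and $n\le0.021$. The shifts compare as follows.
\begin{center}
\begin{tabular}{lc}
\hline
Observable & $|\delta\sw|$ from $s^-$\\
\hline
$R^-$, Eq.~(\ref{eq:old}) & $0.0055$\\
Eq.~(\ref{eq:est}), $\kappa=\kappa_*$, $\Delta$ dropped & $\lesssim0.0005$\\
Eq.~(\ref{eq:est}), $\kappa=1$, $\Delta$ dropped & $<0.0001$\\
Eq.~(\ref{eq:est}), $\Delta$ included & $0$\\
\hline
\end{tabular}
\end{center}

These weights need event-level data and cannot be applied to the published NuTeV
ratios. The top--bottom term does apply to them. For $R^-$,
Eqs.~(\ref{eq:eta}) and (\ref{eq:Rtb}) give
\begin{equation}\label{eq:shift}
\delta\sw\big|_{tb}=-\frac\eta3\,\sw=-0.0008\pm0.0002\ .
\end{equation}
The error is an estimate of the terms of order $\as^2$ without a top logarithm,
which I have not computed and which matter for $Q\sim m_b$. It corresponds to
changing $\ln m_b^2$ by one unit.

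The shift (\ref{eq:shift}) is half the total NuTeV error, and more than twice the NLO
QCD correction of $-0.00035$ found in Ref.~\cite{MM}. It reduces the anomaly, and it
moves the range (\ref{eq:range}) to
\begin{equation}
-0.0058<\delta\sw<+0.0002\ .
\end{equation}

The NuTeV fit actually uses the combination
$(R^\nu-0.2492\,R^{\bar\nu})/0.6170$ of the two NC/CC ratios \cite{MM}. On an
isoscalar target without cuts, a change $\delta G$ gives
$\delta R^\nu=(1-r)\,\delta G/2$ and $\delta R^{\bar\nu}=(1-1/r)\,\delta G/2$, where
$r=\sigma^{\bar\nu}_{\rm CC}/\sigma^\nu_{\rm CC}\simeq\frac12$. The shift is then
$-0.0005$. A precise value for the real target and cuts requires the experiment's
simulation with the couplings $a=(\tau+\eta)/2$.

\section{Conclusions}

The flavour asymmetry that disturbs the Paschos--Wolfenstein ratio is measured by the
charged current events of the same experiment. Weighting those events as in
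Eq.~(\ref{eq:w}) removes it to all orders in $\as$, whether it comes from
strangeness, isospin violation or the nucleus. In an idealized beam of known flux,
the statistical price is as low as 8\%. The QCD correction that survives even on an
isoscalar target is the top--bottom term, which should be included in any extraction
of $\sin^2\theta_W$ from these cross sections.

The results hold at leading twist. The remaining power corrections involve isospin
asymmetry or the strange and charm currents, because isospin symmetry alone protects
the rest \cite{PW,LS}. A calorimetric NC sample includes the region $Q^2<Q_0^2$ where
the twist expansion fails. This region has width $Q_0^2/(2ME_h)$ in $x$, and a cut
$p_T>Q_0$ on the hadronic system removes it. QED corrections and detector effects
have not been treated here. The bound (\ref{eq:bound}) has been established only at
Born level.

\end{document}
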